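\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cF}{{\mathcal F}}

\begin{document}

\title[A short proof of Price's law]
{A short proof of Price's law on asymptotically flat stationary space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short physical space proof of Tataru's theorem that weak
local energy decay on a stationary, asymptotically flat space-time of
dimension $3+1$ implies the decay rate $\la t+r\ra^{-1}\la t-r\ra^{-2}$
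for linear waves. The proof covers the whole class of metrics in that
theorem, including non-radial perturbations of dyadically summable size
$r^{-1}$. It rests on one pointwise consequence of local energy decay,
one ordinary differential equation in time, and one integral bound for
the flat fundamental solution.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the late time behavior of linear waves
on stationary, asymptotically flat space-times. Tataru~\cite{T} showed
that weak local energy decay forces such waves to decay like $t^{-3}$ on
compact sets, which is the rate predicted by Price~\cite{P} for black
holes. He also obtained the corresponding bounds in the entire future of
the initial surface. We give a short proof of this theorem. Besides the
assumed local energy estimate, it uses only the local theory of linear
wave equations, Sobolev's inequality, and the positivity of the flat
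fundamental solution.

Points of $\R^{1+3}$ are written $(t,x)$, with $x=r\omega$ and
$\jr=(1+r^2)^{1/2}$. The symbol $\partial$ stands for space-time
derivatives, $\Box=-\partial_t^2+\Delta$, and $\Delta_\omega$ is the
Laplacian on the unit sphere. For dyadic $R\geq1$ let
$A_R=\{R\leq\jr\leq2R\}$. A smooth function $a(x)$ belongs to $S(r^k)$,
respectively $l^1S(r^k)$, if for each $\alpha$ the sequence
\[
R^{|\alpha|-k}\|\partial^\alpha a\|_{L^\infty(A_R)}
\]
is bounded, respectively summable. It belongs to $S(\log r)$ if
$\nabla a\in S(r^{-1})$. The subscript $rad$ indicates radial functions.

We study the Cauchy problem
\begin{equation}\label{cauchy}
(\Box_g+V)u=0,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{equation}
where $V\in S(r^{-3})$ and $g$ is a smooth Lorentzian metric of one of
the two types considered in \cite{T}.

\medskip
{\bf Case A:} The metric is defined on $\R\times\R^3$, and

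(i) its coefficients do not depend on $t$;

(ii) the slices $t=const$ are space-like;

(iii) $g=-dt^2+dx^2+g_{lr}+g_{sr}$, where $g_{lr}$ is a combination of
$dt^2$, $dt\,dr$, $dr^2$, $r^2d\omega^2$ with coefficients in
$S_{rad}(r^{-1})$, and the Cartesian components of $g_{sr}$ are in
$l^1S(r^{-1})$.

\medskip
{\bf Case B:} The metric is defined on $\R\times\{r\geq R_0\}$, it
satisfies (i)--(iii), and

(iv) the boundary $r=R_0$ is space-like and outgoing.

\medskip
In Case B future directed causal curves can only leave through the
boundary, so no boundary condition is imposed. All norms are then taken
over $r\geq R_0$.

The local energy norms are
\[
\|w\|_{LE}=\sup_R R^{-\frac12}\|w\|_{L^2(\R\times A_R)},\qquad
\|F\|_{LE^*}=\sum_R R^{\frac12}\|F\|_{L^2(\R\times A_R)},
\]
and $\|w\|_{LE^1}=\|\partial w\|_{LE}+\|\jr^{-1}w\|_{LE}$. To allow for
trapping one fixes a smooth compactly supported function $\chi_0(x)$
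and sets
\begin{align*}
\|w\|_{LE^1_w}&=\|(1-\chi_0)\partial w\|_{LE}+\|\jr^{-1}w\|_{LE},\\
\|F\|_{LE^*_w}&=\|\chi_0F\|_{L^2H^1}+\|F\|_{LE^*}.
\end{align*}
An extra superscript $k$ means that the norms of all derivatives of
order at most $k$ are added.

\begin{definition}
Weak local energy decay holds if solutions of $(\Box_g+V)w=F$ satisfy,
on $t\geq0$ and for every $k\geq0$,
\begin{equation}\label{wled}
\|w\|_{LE^{1,k}_w}\lesssim_k\|\partial w(0)\|_{H^k}+\|F\|_{LE^{*,k}_w}.
\end{equation}
\end{definition}

As in \cite{T}, the result is stated in normalized coordinates. These
generalize the Regge--Wheeler coordinates and are recalled in
Section~\ref{s:normal}. We measure the data by
\[
N_m=\sum_{|\alpha|\leq m}\sup_x\left(\jr^{3+|\alpha|}|\partial_x^\alpha u_0|
+\jr^{4+|\alpha|}|\partial_x^\alpha u_1|\right).
\]

\begin{theorem}\label{main}
Let $g$ be as in Case A or Case B, let $V\in S(r^{-3})$, and assume weak
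local energy decay. For every $j\geq0$ there is an $m$ such that, in
normalized coordinates, the solution of \eqref{cauchy} satisfies
\begin{equation}\label{decay}
|\partial_t^ju(t,x)|\lesssim\frac{N_m}{\la t+r\ra\la t-r\ra^{2+j}},
\qquad t\geq0.
\end{equation}
\end{theorem}

The data norms in \cite{T} are
\[
\|h\|_{Z^{m,n}}\approx\sup_{i+j+k\leq m}\sum_RR^{n+\frac12}
\|\nabla_x^i\Omega^j(r\partial_r)^kh\|_{L^2(A_R)},
\]
where $\Omega$ runs over the rotations
$\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Sobolev's inequality on the
rescaled sets $A_R$ gives
$N_m\lesssim\|u_0\|_{Z^{m+2,1}}+\|u_1\|_{Z^{m+2,2}}$. Hence the cases
$j=0,1$ of Theorem~\ref{main} contain the main theorem of \cite{T}. Its
application there to Schwarzschild and slowly rotating Kerr, by way of
\cite{MMTT} and \cite{TT}, is unchanged. Three assumptions of \cite{T}
are not needed: the uniform energy bound, the dyadic summability of the
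data, and the splitting of $V$ into a radial and a summable part.

The original proof takes the Fourier transform in time and expands the
resolvent to second order at zero frequency. This method was extended to
faster decaying perturbations by Morgan~\cite{M} and
Morgan--Wunsch~\cite{MW}. For metrics with more precise asymptotics, the
leading term of the tail was found by
Angelopoulos--Aretakis--Gajic~\cite{AAG}, \cite{AAG2} and
Hintz~\cite{H}. Luk--Oh~\cite{LO} developed a general theory of tails
which starts from weak decay bounds, and which recovers the rate $t^{-3}$
for stationary equations.

The proofs closest to ours are those of
Metcalfe--Tataru--Tohaneanu~\cite{MTT} and Looi~\cite{L}. They work in
physical space and allow time dependent metrics, which we do not. On the
other hand they need more decay of $g_{sr}$, namely $r^{-2}$ in
\cite{MTT} and $r^{-1-\delta}$ in \cite{L}, so they do not contain the
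theorem of \cite{T}. We take from \cite{MTT} the plan of alternating
between the flat fundamental solution, estimated as in John~\cite{J},
and an improvement in the region $r\ll t$. In \cite{MTT} and \cite{L}
this plan is carried out with $L^2$ derivative bounds and Sobolev
embeddings on a double dyadic decomposition of the cone, and with
several estimates for the flat propagator. In addition \cite{MTT}
assumes a second, stationary, local energy estimate, while \cite{L}
treats the exterior, the interior and a neighborhood of the cone
separately. Three observations allow us to dispense with all of this.

First, local energy decay is needed only through a single pointwise
inequality, Proposition~\ref{p:led}. It yields both the initial bound
and, when applied to a cutoff of $u$, the interior improvement. The
commutation argument in its proof is that of \cite{T} and \cite{MTT}.
Interior cutoffs were combined with the scaling field by Luk~\cite{Luk},
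and the fact that weak local energy decay suffices for the interior step
is due to Looi~\cite{L}.

Second, when $\Box$ is written in terms of scaling and rotations it
becomes an ordinary differential operator in $t$. Calculus on an
interval then shows that each $\partial_t$ gains a factor
$\la t-r\ra^{-1}$, in all regions at once. This is a pointwise variant
of an idea of Klainerman--Sideris~\cite{KS}; such gains also appear in
\cite{MTT}, \cite{L}, \cite{H} and \cite{LO}.

Third, by stationarity the perturbation can be written globally as
$F_0+\partial_tF_1+\partial_t^2F_2$, with $F_j$ of size $r^{j-3}u$.
Derivative structure near the cone is already exploited in \cite{MTT}
and \cite{L}. Here we take both time derivatives outside the flat
propagator. The three terms are then handled by the same integral, and
the borderline condition $g_{sr}\in l^1S(r^{-1})$ is just what makes it
converge for $j=2$.

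We end the introduction by describing the steps. Let $Z$ run over the
fields $\partial$, $\Omega$ and $S=t\partial_t+r\partial_r$, and for
$t\geq0$ put
\[
\nu=1+t+r,\qquad\sigma=1+|t-r|,\qquad\sigma_+=1+(t-r)_+,\qquad
W_p=\frac{\sigma_+^p}{\nu\sigma^2}.
\]
For a positive function $W$ we define two classes of smooth functions
vanishing for $t\leq0$:
\begin{align*}
h\in\cO(W)&\iff|Z^\alpha h|\lesssim_\alpha W\ \text{ for all }\alpha,\\
h\in\cA(W)&\iff\partial_t^jh\in\cO(\sigma^{-j}W)\ \text{ for all }j\geq0.
\end{align*}
Section~\ref{s:normal} reduces \eqref{cauchy} to a forced problem with
zero data, for which the goal is $u\in\cA(W_0)$. In Section~\ref{s:led}
we prove $u\in\cO(W_{7/2})$. Section~\ref{s:time} shows how to pass from
$\cO$ to $\cA$. Sections~\ref{s:flat} and \ref{s:int} prove, for
$p\geq0$, the two implications
\begin{equation}\label{chain}
u\in\cO\big(\sigma^{\frac12}W_p\big)\ \Longrightarrow\
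u\in\cO\big((\nu/\jr)^{\frac12}W_p\big)\ \Longrightarrow\
u\in\cO(W_p).
\end{equation}
The theorem follows by applying \eqref{chain} seven times.

\section{The normal form of the equation}\label{s:normal}

\subsection{The coordinates}
For large $r$ the radial part $g_0=g-g_{sr}$ of the metric is
\[
g_0=-A\,dt^2+2B\,dt\,dr+D\,dr^2+\rho^2d\omega^2,
\]
where $A-1$, $B$, $D-1$ and $\rho/r-1$ are in $S_{rad}(r^{-1})$. The
normalized coordinates are defined for large $r$ by
\[
dt^*=dt-A^{-1}B\,dr,\qquad dr^*=A^{-1}(AD+B^2)^{\frac12}\,dr.
\]
The corrections to $dt$ and $dr$ are cut off at a radius so large that
(ii) persists. Then $t^*-t$ and $r^*-r$ lie in $S_{rad}(\log r)$. The
Jacobian matrix and its inverse lie in $S(1)$, so the symbol classes are
unchanged. Dropping the stars, we have for large $r$
\begin{equation}\label{metric}
g=A(-dt^2+dr^2)+\rho^2d\omega^2+g_{sr},
\end{equation}
with $A-1\in S_{rad}(r^{-1})$, $\rho-r\in S_{rad}(\log r)$ and
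$g_{sr}\in l^1S(r^{-1})$.

\subsection{The operator}
\begin{lemma}\label{l:normal}
There are positive functions $\phi_1,\phi_2$, with
$\phi_i^{\pm1}\in S(1)$, such that
\begin{equation}\label{P}
P:=\phi_1(\Box_g+V)\phi_2=\Box+2\beta r^{-3}\Delta_\omega+Q.
\end{equation}
Here $\beta\in S_{rad}(\log r)$ is supported where $r$ is large, and
\begin{equation}\label{Q}
Q=a^{\mu\lambda}\partial_\mu\partial_\lambda+b^\mu\partial_\mu+c,\qquad
a\in l^1S(r^{-1}),\quad b\in S(r^{-2}),\quad c\in S(r^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
Terms with compactly supported coefficients can be put in $Q$, so only
large $r$ matters. There we take $\phi_1=A\rho/r$ and $\phi_2=r/\rho$.
Since $g-g_0\in l^1S(r^{-1})$, the operator $\Box_g+V-\Box_{g_0}$ has the
form \eqref{Q}. This form is preserved by multiplication on either side
by $S(1)$ functions. Also
\[
\phi_1\Box_{g_0}\phi_2=\Box-\rho''/\rho+(A\rho^{-2}-r^{-2})\Delta_\omega,
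\]
and $\rho''/\rho\in S(r^{-3})$. Finally, write $A^{-1/2}\rho=r+\ell$ with
$\ell\in S_{rad}(\log r)$. Then
$r^3(A\rho^{-2}-r^{-2})\in-2\ell+S_{rad}(r^{-1/2})\subset S_{rad}(\log r)$.
\end{proof}

The normal forms used in \cite{T} and \cite{MTT} correspond to bounded
$\beta$. We have to allow the logarithm, because
$\beta=2M\log r+O(1)$ for the Schwarzschild metric of mass $M$; compare
the expansion of the Regge--Wheeler potential in \cite{DSS}. It will be
removed by the identity \eqref{corrector} below.

Call a smooth function \emph{forward} if it is supported in some cone
$\{r\leq C(t+C)\}$. By time translation, \eqref{wled} applies to such
functions with zero data. Used with $k+1$ in place of $k$, it gives
\begin{equation}\label{led}
\|w\|_{LE^{1,k}}\lesssim_k\|Pw\|_{LE^{*,k+2}}\qquad\text{for forward }w.
\end{equation}
Indeed, neither the class of forward functions nor these norms are
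affected by the change of coordinates or by the factors $\phi_i$.

We fix a positive, continuous, nonincreasing function
$\e\in L^1(0,\infty)$ such that every component $h$ of $a$ or $g_{sr}$
satisfies
\[
|\partial^\alpha h|\lesssim_\alpha\e(r)\jr^{-|\alpha|}.
\]
To construct it, add to $\jr^{-2}$ small enough multiples of the bounded
integrable functions
$\sup_{|y|\geq r}\la y\ra^{|\alpha|}|\partial^\alpha h(y)|$. By
monotonicity, $\e(r)\lesssim\jr^{-1}$.

A causal curve $t\mapsto x(t)$ has bounded speed, so \eqref{metric} gives
$|\dot r|\leq1+C\e(r)$. Thus
$t-\int_0^r(1+C\e)^{-1}=t-r+O(1)$ is nondecreasing along it, and
\begin{equation}\label{speed}
t-r\ \text{ drops by at most a fixed constant along future causal curves.}
\end{equation}

\subsection{The Cauchy data}\label{s:data}
Replace $u$ by $\phi_2^{-1}u$, so that $Pu=0$. Until the last section we
assume that all $N_m$ are finite. Each estimate below is linear and uses
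finitely many derivatives. Therefore every implicit constant in a bound
for $u$ is at most $CN_m$ for some $m$.

The local theory gives
\begin{equation}\label{early}
|\partial^\alpha u|\lesssim_\alpha\jr^{-3-|\alpha|},\qquad0\leq t\leq\jr/10.
\end{equation}
This is clear for bounded $r$. For large $R$, the function $R^3u(Rt,Rx)$
has uniformly smooth data on $\frac12\leq r\leq3$, and it solves an
equation whose coefficients converge smoothly there to those of $\Box$.
Energy estimates on truncated cones and Sobolev's inequality bound its
derivatives on $1\leq r\leq2$, $0\leq t\leq\frac14$, which proves
\eqref{early}.

Let $\theta$ be a smooth function of $t/\jr$, equal to $0$ for
$t/\jr\leq\frac1{20}$ and to $1$ for $t/\jr\geq\frac1{10}$. By
\eqref{early}, $(1-\theta)u$ satisfies \eqref{decay}. The terms of order
$k$ in $P$ have coefficients in $S(r^{k-2})$, so \eqref{early} also
controls $f=[P,\theta]u$. From now on we write $u$ for $\theta u$. It
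solves
\begin{equation}\label{forced}
Pu=f,\qquad u=f=0\ \text{ for }t\leq0,\qquad
|\partial^\alpha f|\lesssim_\alpha\nu^{-5-|\alpha|}.
\end{equation}
In particular $f\in\cA(\nu^{-5})$. It remains to show that
$u\in\cA(W_0)$.

\section{From local energy decay to pointwise bounds}\label{s:led}

The hypothesis \eqref{wled} is used only through the next proposition.

\begin{proposition}\label{p:led}
For every $\alpha$ there is a $K$ with the following property. Let $w$ be
a forward function with $Pw$ supported in $\{t\geq0,\ t+r\leq T\}$,
$T\geq1$. If $0\leq t_0\leq t$ and $Z^\alpha w(t_0,x)=0$, then
\[
|Z^\alpha w(t,x)|\lesssim_\alpha\frac{T(t-t_0)^{\frac12}}{t_0+\jr}\,
\big\|\jr^{\frac32}Z^{\leq K}Pw\big\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
We first show that for each $k$ there is a $K$ with
\begin{equation}\label{ledZ}
\|Z^{\leq k}w\|_{LE^1}\lesssim\|Z^{\leq K}Pw\|_{LE^*}.
\end{equation}
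Let $\cQ$ be the class of operators \eqref{Q}, enlarged by allowing
$c\in S(r^{-5/2})$. It is stable under commutation with $\Omega$ and $S$.
Its elements map $LE^{1,n+1}$ to $LE^{*,n}$ for all $n$, because
\[
\sum_R\sup_{A_R}\big(R|a|+R|b|+R^2|c|\big)<\infty,
\]
and likewise for derivatives of the coefficients. Since
$\beta r^{-3}\in S_{rad}(r^{-5/2})$, we have $[P,\Omega]\in\cQ$ and
$PS-(S+2)P\in\cQ+\cQ\,\Omega^2$. Hence
\[
P\Omega^jS^l-\Omega^j(S+2)^lP\in\sum_{j'<j}\cQ\,\Omega^{j'}S^l
+\sum_{l'<l,\ j'\leq j+2}\cQ\,\Omega^{j'}S^{l'}.
\]
Apply \eqref{led} to $\Omega^jS^lw$ and use induction on $(l,j)$ in
lexicographic order. This bounds every norm $\|\Omega^jS^lw\|_{LE^{1,n}}$
by the right side of \eqref{ledZ} for some $K$. Any product of the fields
$Z$ is a linear combination of operators $\partial^\gamma\Omega^jS^l$, so
\eqref{ledZ} follows.

Next, every smooth function $h$ satisfies
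\begin{equation}\label{sob}
\jr\|h(\cdot,x)\|_{L^2(dt)}\lesssim\|Z^{\leq2}h\|_{LE}.
\end{equation}
For bounded $r$ this is the embedding $H^2\subset L^\infty$ in $x$. For
$R\leq r\leq2R$ with $R$ large, apply the same embedding to
$y\mapsto h(s|y|,Ry)$ on $1\leq|y|\leq2$, and integrate the square in
$s$. The fields $y\cdot\nabla_y$ and $\Omega$ span all directions in $y$,
and they act on this function as $S$ and $\Omega$ act on $h$. We get
$\|h(\cdot,x)\|_{L^2}\lesssim R^{-3/2}\|Z^{\leq2}h\|_{L^2(R\leq r\leq2R)}$,
which is \eqref{sob}.

Use \eqref{sob} with $h=\partial Z^\alpha w$ and with
$h=\jr^{-1}SZ^\alpha w$. As $t\partial_t=S-x\cdot\nabla$, we obtain from
\eqref{ledZ}
\[
\big\|(|t|+\jr)\,\partial_tZ^\alpha w(\cdot,x)\big\|_{L^2(dt)}
\lesssim\|Z^{\leq K}Pw\|_{LE^*}
\lesssim\sum_{R\lesssim T}(RT)^{\frac12}
\big\|\jr^{\frac32}Z^{\leq K}Pw\big\|_{L^\infty}.
\]
Here $\sum_{R\lesssim T}(RT)^{1/2}\lesssim T$. Integrating
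$\partial_tZ^\alpha w$ from $t_0$ to $t$ and using Cauchy--Schwarz
finishes the proof.
\end{proof}

\begin{corollary}\label{c:start}
The solution of \eqref{forced} belongs to $\cO(W_{7/2})$.
\end{corollary}

\begin{proof}
Use a dyadic partition of unity in space-time to write $f=\sum_Tf_T$,
where $f_T$ is supported in $\{t\geq0,\ \nu\approx T\}$ and
$|Z^\gamma f_T|\lesssim T^{-5}$. Then $u$ is the locally finite sum of the
corresponding solutions $u_T$. By \eqref{speed}, $u_T$ vanishes for
$t\leq t_0=(r-CT)_+$. Proposition~\ref{p:led} gives
\[
|Z^\alpha u|\lesssim\jr^{-1}\sum_TT^{-\frac52}(t-r+CT)_+^{\frac12}
\lesssim\jr^{-1}\sigma_+^{\frac52}\sigma^{-2},
\]
since for $t<r$ only the terms with $T\gtrsim\sigma$ are present.
Finally, $\nu\lesssim\jr\sigma_+$.
\end{proof}

\section{The gain for time derivatives}\label{s:time}

From here on $W$ denotes a product of powers of $\nu$, $\sigma$,
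$\sigma_+$, $\jr$ and $\e(r)$. We begin by expressing spatial derivatives
through $\partial_t$. The fields
\[
X_i=\partial_i+\frac{tx_i}{\jr^2}\partial_t
=\jr^{-2}\Big(\partial_i+x_iS+\sum_jx_j\Omega_{ji}\Big)
\]
map $\cO(W)$ to $\cO(\jr^{-1}W)$. Solving for $\partial_i$ and commuting
$\partial_t$ to the left, we find
\begin{equation}\label{dO}
\partial\,\cO(W)\subset\partial_t\,\cO(\nu\jr^{-1}W)+\cO(\jr^{-1}W).
\end{equation}
Next consider the operators
\begin{equation}\label{good}
\begin{split}
\partial_i+\frac{x_i}{\jr}\partial_t&=X_i-\frac{x_i}{\jr^2}(t-\jr)\partial_t,\\
\Lambda:=\partial_t+\partial_r+\frac1r&=\frac1r\big(S+1-(t-r)\partial_t\big),
\end{split}
\end{equation}
the second of which is used only for $r\geq1$. The right sides map
$\cA(W)$ to $\cO(\jr^{-1}W)$, and the left sides commute with
$\partial_t$. So both operators map $\cA(W)$ to $\cA(\jr^{-1}W)$. In
particular
\begin{equation}\label{dA}
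\partial\,\cA(W)\subset\partial_t\,\cA(W)+\cA(\jr^{-1}W).
\end{equation}

\begin{proposition}\label{p:time}
If $w\in\cO(W)$ and $Pw\in\cA(\nu\sigma^{-1}\jr^{-2}W)$, then
$w\in\cA(W)$. The same holds with $\Box$ in place of $P$.
\end{proposition}

\begin{proof}
It suffices to show that $\partial_tw\in\cO(W/\sigma)$. Then
$\partial_tw$ satisfies the hypotheses with the weight $W/\sigma$, and we
can iterate.

All terms of $(P-\Box)w$ other than
$a^{\mu\lambda}\partial_\mu(\partial_\lambda w)$ lie in $\cO(\jr^{-2}W)$.
To that term we apply \eqref{dO}, noting that
$\partial_\lambda w\in\cO(W)$ and $a\in S(r^{-1})$. The result is
\[
\Box w=\partial_tF+G,\qquad F\in\cO(\nu\jr^{-2}W),\quad
G\in\cO(\nu\sigma^{-1}\jr^{-2}W).
\]
Each $Z^\alpha w$ solves an equation of the same form, because $[Z,\Box]$
and $[Z,\partial_t]$ are constant multiples of $\Box$ and $\partial_t$.
So we only have to deduce from this equation that
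$|\partial_tw|\lesssim W/\sigma$. For $|t-r|\leq1$ there is nothing to
prove.

Otherwise we fix $x$ and work on the time interval
$I=[t,t+\frac12|t-r|]$. It has length comparable to $\sigma$. On it all
our weights vary by bounded factors, and $|t^2-r^2|\approx\nu\sigma$.
Substituting $r\partial_r=S-t\partial_t$ in $\Box$ gives
\[
r^2\Box=(t^2-r^2)\partial_t^2-2t\partial_tS+S^2+S+\Delta_\omega.
\]
Set $H=(2tSw+r^2F)/(t^2-r^2)$, so that $|H|\lesssim W/\sigma$ on $I$. The
equation becomes
\[
\partial_t(\partial_tw-H)
=\frac{r^2G+2tH-(S^2+3S+\Delta_\omega)w}{t^2-r^2}=O(W/\sigma^2).
\]
Hence the oscillation of $\partial_tw$ on $I$ is $O(W/\sigma)$. Its
average over $I$ is also $O(W/\sigma)$, since $|w|\lesssim W$.
\end{proof}

As $f\in\cA(\nu^{-5})$, the solution of \eqref{forced} satisfies
\begin{equation}\label{upgrade}
u\in\cO(W),\quad W\gtrsim\nu^{-3}\quad\Longrightarrow\quad u\in\cA(W).
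\end{equation}
All three weights in \eqref{chain} are $\gtrsim\nu^{-3}$.

\section{The comparison with the flat wave equation}\label{s:flat}

In this section and the next we fix $p\geq0$ and abbreviate
\[
U=\sigma^{\frac12}W_p=\frac{\sigma_+^p}{\nu\sigma^{\frac32}},\qquad
U'=(\nu/\jr)^{\frac12}W_p=\frac{\sigma_+^p}{(\jr\nu)^{\frac12}\sigma^2}.
\]
We also set $\kappa_0=\jr^{-3}$, $\kappa_1=\jr^{-2}$ and
$\kappa_2=\e(r)$. These are nonincreasing functions of $r$, with
\begin{equation}\label{kappa}
\kappa_j(r)\lesssim\jr^{j-3},\qquad\int_r^\infty\kappa_j\lesssim\jr^{j-2}.
\end{equation}
Let $\Box^{-1}F$ be the solution of $\Box w=F$ in $\R^{1+3}$ which
vanishes for $t\leq0$.

\begin{lemma}\label{l:flat}
Let $j\in\{0,1,2\}$ and $F\in\cA(\kappa_jU)$. Then
$\partial_t^j\Box^{-1}F\in\cO(U')$. For $j=0$ the conclusion also holds
when $F\in\cO(\nu^{-5})$.
\end{lemma}

\begin{proof}
Let $w=\Box^{-1}F$. We claim that $w\in\cO(\sigma^jU')$. Since
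$\Box Z^\alpha w$ is a linear combination of the functions $Z^\gamma F$,
it is enough to bound $w$ itself. The fundamental solution has a fixed
sign, so we may replace $F$ by its radial majorant $\bar F$ and use the
formula for radial waves. In terms of $\xi=t'-r'$ and $\eta=t'+r'$, it
gives
\[
|w(t,x)|\lesssim\frac1r\int_{|t-r|}^{t+r}\int_{-\eta}^{t-r}
r'\bar F(t',r')\,d\xi\,d\eta.
\]
Since $\xi\leq t-r$, the factor $\sigma_+^p$ can be taken out of the
integral. Thus we may assume that $p=0$ and
\[
\bar F=\kappa_j(r')(1+\eta)^{-1}(1+|\xi|)^{-\frac32}.
\]
Below we use $\max(r,\sigma)\approx\nu$ and
$\min(\jr,\sigma)\approx\jr\sigma/\nu$.

In the part where $r'\geq\eta/4$ we have
$r'\bar F\leq\kappa_j(\eta/4)(1+|\xi|)^{-3/2}$. By \eqref{kappa}, its
contribution is bounded by a multiple of
\begin{equation}\label{far}
\frac1r\int_{|t-r|}^{t+r}\kappa_j(\eta/4)\,d\eta
\lesssim\frac{\min(r\sigma^{j-3},\sigma^{j-2})}r
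\approx\frac{\sigma^{j-2}}\nu\lesssim\sigma^jU'.
\end{equation}

In the part where $r'<\eta/4$ we have $\eta/2<\xi\leq t-r\leq\eta$. So
$1+\xi\approx1+\eta\approx\sigma$ and $r'\lesssim\sigma$, which gives
$r'\bar F\lesssim\sigma^{j-5/2}\la r'\ra^{-2}$. Put $y=\eta-(t-r)$. Then
$0\leq y\leq\min(2r,\sigma)$ and $r'\geq y/2$, so the $\xi$ integral is
$O(\sigma^{j-5/2}(1+y)^{-1})$. The contribution of this part is bounded
by a multiple of
\[
\sigma^{j-\frac52}\,\frac{\log(1+\min(2r,\sigma))}r
\lesssim\sigma^{j-\frac52}\,\frac{\min(\jr,\sigma)^{\frac12}}{\jr}
\approx\sigma^jU'.
\]

If instead $\bar F=(1+\eta)^{-5}$, the whole $\xi$ integral is
$O(\kappa_0(\eta/4))$, and \eqref{far} applies with $j=0$. This proves the
claim, and hence the lemma for $j=0$.

For $j=1,2$ we use $U\lesssim\sigma U'$ and $\sigma,\jr\leq\nu$ to see
that
\[
\kappa_jU\lesssim\nu\sigma^{-1}\jr^{-2}\cdot\sigma^jU'.
\]
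Proposition~\ref{p:time} now gives $w\in\cA(\sigma^jU')$, and so
$\partial_t^jw\in\cO(U')$.
\end{proof}

\begin{proposition}\label{p:flat}
If the solution of \eqref{forced} is in $\cO(U)$, then it is in
$\cO(U')$.
\end{proposition}

\begin{proof}
By \eqref{upgrade}, $u\in\cA(U)$. Since $\partial_t$ commutes with
$\Box^{-1}$, Lemma~\ref{l:flat} shows that $\Box^{-1}$ maps the space
\[
\cF=\cA(\nu^{-5})+\cA(\kappa_0U)+\partial_t\,\cA(\kappa_1U)
+\partial_t^2\,\cA(\kappa_2U)
\]
into $\cO(U')$. Apply \eqref{dA} to each derivative in $Qu$, and move
$\partial_t$ past the coefficients, which do not depend on $t$. This
shows that $f-Qu\in\cF$.

The term $2\beta r^{-3}\Delta_\omega u$ may miss $\cA(\kappa_0U)$ by a
logarithm, so we cancel it. Conjugation by $r$ turns $\Box$ into
$-\partial_t^2+\partial_r^2+r^{-2}\Delta_\omega$, and $\Lambda$ into
$\partial_t+\partial_r$. Hence $[\Box,\Lambda]=2r^{-3}\Delta_\omega$, and
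the operator $Y=\beta\Lambda$ satisfies
\begin{equation}\label{corrector}
[\Box,Y]=2\beta r^{-3}\Delta_\omega+\big(2\beta'\partial_r+(\Delta\beta)\big)\Lambda.
\end{equation}
Moreover $Y$ commutes with $\partial_t$, and by \eqref{good} it maps
$\cA(W)$ to $\cA(\jr^{-1/2}W)$. In particular it preserves $\cF$.

In Case A let $\chi=1$. In Case B let $\chi(r)$ be a cutoff which
vanishes near $r=R_0$, and equals $1$ for large $r$ and on the support of
$\beta$. Then $\tilde u=\chi u+Yu$ is defined on $\R^{1+3}$, and by
\eqref{P} and \eqref{corrector},
\[
\Box\tilde u=(\chi+Y)(f-Qu)+[\Box,\chi]u-Y(2\beta r^{-3}\Delta_\omega u)
+\big(2\beta'\partial_r+(\Delta\beta)\big)\Lambda u.
\]
The first term on the right is in $\cF$. The second is in
$\cA(\kappa_0U)$ because it has compact support in $x$. So is the third,
because $\beta r^{-3}\in S(r^{-5/2})$. In the last term
$\Lambda u\in\cA(\jr^{-1}U)$, $\beta'\in S(r^{-1})$ and
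$\Delta\beta\in S(r^{-2})$. By \eqref{dA} this term lies in
$\cA(\kappa_0U)+\partial_t\,\cA(\kappa_1U)$. In Case B all the pieces
vanish near the boundary and are extended by zero.

Thus $\Box\tilde u\in\cF$, and so $\tilde u\in\cO(U')$. Finally,
$u-\tilde u\in\cO(\jr^{-1/2}U)$, and $\jr^{-1/2}U\leq U'$.
\end{proof}

\section{The interior region}\label{s:int}

\begin{proposition}\label{p:int}
If the solution of \eqref{forced} is in $\cO(U')$, then it is in
$\cO(W_p)$.
\end{proposition}

\begin{proof}
The two weights are comparable where $t\leq1$ or $r\geq t/8$. So consider
a point $(T,x)$ with $T\geq1$ and $r\leq T/8$. Choose a smooth function
$\psi$ supported in $\{\frac12<t<2,\ r<\frac14\}$ and equal to $1$ near
$\{t=1,\ r\leq\frac18\}$. Put $\psi_T=\psi(\cdot/T)$ and $w=\psi_Tu$.

On the support of $\psi_T$ we have
$\sigma=\sigma_+\approx\nu\approx T$ and $\jr\lesssim T$. By
\eqref{upgrade} and \eqref{dA}, on this set
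\[
|Z^\gamma u|+\jr|Z^\gamma\partial u|\lesssim U'\approx T^{p-\frac52}\jr^{-\frac12}.
\]
The commutator $[P,\psi_T]$ has first order coefficients of size $T^{-1}$
and a zero order coefficient of size $T^{-1}\jr^{-1}$. These sizes are
preserved by the fields $Z$. Therefore $Pw=\psi_Tf+[P,\psi_T]u$ satisfies
\[
|Z^\gamma Pw|\lesssim T^{-5}+T^{p-\frac72}\jr^{-\frac32}
\lesssim T^{p-\frac72}\jr^{-\frac32},
\]
and it is supported in $t+r\leq3T$. Proposition~\ref{p:led} with
$t_0=T/2$ gives
\[
|Z^\alpha u(T,x)|=|Z^\alpha w(T,x)|\lesssim T^{\frac12}\,T^{p-\frac72}
\approx W_p(T,x).\qedhere
\]
\end{proof}

\section{Conclusion}

Since $W_{p+1/2}\leq\sigma^{1/2}W_p$, Propositions~\ref{p:flat} and
\ref{p:int} show that
\[
u\in\cO(W_{p+\frac12})\ \Longrightarrow\ u\in\cO(W_p),\qquad p\geq0.
\]
Starting from Corollary~\ref{c:start} and taking
$p=3,\frac52,\dots,\frac12,0$, we reach $u\in\cO(W_0)$. Then
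$u\in\cA(W_0)$ by \eqref{upgrade}, so
$|\partial_t^ju|\lesssim\nu^{-1}\sigma^{-2-j}$ for every $j$. Together
with Section~\ref{s:data}, this proves \eqref{decay}, with $m$ depending
only on $j$, for data with all $N_k$ finite.

Suppose finally that only $N_m$ is finite. Cut off and mollify the data,
after extending them across the boundary in Case B. This keeps $N_m$
bounded by a multiple of its original value. For $m$ large the
corresponding solutions converge to $u$ locally in $C^j$, by the local
theory. Hence \eqref{decay} passes to the limit, and Theorem~\ref{main}
is proved.

\end{document}
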